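\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{ex}[defin]{Example}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cb}{\overline{C}}
\newcommand{\lecp}{\le_{\mathrm{CP}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
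\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\centerline{\LARGE Strong converse for the capacities of}
\medskip
\centerline{\LARGE quantum channels with finite memory}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the exponential strong converse for the classical, quantum and private capacities of every forgetful quantum channel with a finite-dimensional memory. This follows from a converse bound that holds for all finite-memory channels, with no assumption of mixing or additivity. As in the factorization inequality of Hiai, Mosonyi and Ogawa for finitely correlated states, a finite memory can be cut at a bounded cost. We spread this cost over many length scales and reduce the channel to a memoryless one at a scale where the cost is small. The resulting bound equals the capacity for a class of channels strictly larger than the forgetful ones. Under a lower factorization property we also show that the strong converse exponents for classical and quantum communication exist, and express them through memoryless block channels.
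\end{abstract}

\section{Introduction}

A coding theorem identifies the largest rate at which information can be sent through a channel with vanishing error. The strong converse adds that at any higher rate the probability of success tends to zero. Classically this is known for memoryless channels and also for indecomposable finite-state channels \cite{Wolf}. The quantum problem is harder, because entangled inputs prevent the usual reduction to a single use of the channel. Even without memory, the results were long confined to product inputs \cite{ON,W99} or to special channels (see e.g.\ \cite{WWY,MW}). Exponential strong converses for arbitrary finite-dimensional memoryless channels were obtained only recently, by Beigi and Tomamichel \cite{BT}. In this paper we treat quantum channels with memory.

We use the model of Kretschmann and Werner \cite{KW}, in which successive uses of the channel are linked by a finite-dimensional quantum system. They proved coding theorems for the classical, private and quantum capacities of \emph{forgetful} channels, and showed that these channels form an open dense set. Their converses are weak, as are those of \cite{BB,DD}, and the strong converse fails for some channels that are not forgetful \cite{DM}. To our knowledge it has remained open for forgetful channels, for each of the three capacities. We prove it in exponential form (Corollary \ref{forgetful}). More generally, let $\cN_l$ denote $l$ linked uses of an \emph{arbitrary} finite-memory channel, and let $C(\cN_l)$ be the capacity of $\cN_l$ regarded as a memoryless channel. We show that the success probability decays exponentially at every rate above $\liminf_l C(\cN_l)/l$ (Section \ref{sec:converse}).

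A related way of cutting a finite memory appears in the work of Hiai, Mosonyi and Ogawa on large deviations and the Chernoff bound on spin chains \cite{HMO}. They observed that the identity map on a finite memory is dominated, in the completely positive order, by a multiple of a depolarizing map. A finitely correlated state can therefore be compared with a product of blocks, at a constant factor per block. For channels this comparison alone does not give the strong converse, since the memoryless theorem does not say that the exponent per block beats the constant. We show that a similar cost, the standard bound on the mutual information with the memory, can be shared among many block lengths. At one of them, the memory leaving a block can be replaced by a substitute computed from the last few outputs (Section \ref{sec:fact}). A variational change of measure then turns a code with small success probability into a state to which this replacement applies (Section \ref{sec:change}).

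The bound is attained whenever the sender can imitate any initial state of the memory. This gives a coding theorem beyond the forgetful case (Section \ref{sec:coding}). An example based on superactivation shows that some hypothesis is needed, even if the sender prepares the initial memory. In Section \ref{sec:exponent} we combine upper and lower factorization, as is done for the Chernoff bound in \cite{HMO}, to obtain the strong converse exponent.

Several other ideas are borrowed. Locating a length scale at which a bounded mutual information saturates is familiar from area laws \cite{Has,BH}, and we combine it with the recovery theorem of Fawzi and Renner \cite{FR}. Our change of measure is a non-commutative relative of the argument of Tyagi and Watanabe \cite{TW}. Changing blocks one at a time to control entropies is due to Leung and Smith \cite{LS}, and the double blocking in Section \ref{sec:coding} follows \cite{KW}. Our proof does not use \cite{BT}. It includes the memoryless case, for which we claim no priority.

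The standard entropy estimates and coding bounds that we need are stated in Appendices \ref{app:entropy} and \ref{app:coding}. A survey of memory channels is given in \cite{CGLM}, and a general criterion for the strong converse of classical-quantum channels in \cite{HN}.

\section{Preliminaries}

All Hilbert spaces are finite-dimensional and logarithms are natural. A system and its Hilbert space are denoted by the same letter, $|A|$ is the dimension of $A$, and $AB:=A\otimes B$. We write $H(\cdot|\cdot)$ for conditional entropy and $I(\cdot:\cdot|\cdot)$ for conditional mutual information. For a vector $\xi$, the marginal of $\pr{\xi}$ on $W$ is $\xi_W$. Identity factors are omitted.

\subsection{Channels with memory}

A \emph{memory channel} is a completely positive trace-preserving map $\cN$ from $MA$ to $BM$. Here $A$ is the input, $B$ the output and $M$ the memory. Fix a Stinespring isometry $V:MA\to BEM$, and put
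\[
Y:=BE,\qquad \lambda:=\log\max\{3,|B|,|E|,|M|\}\ge1 .
\]
Passing the memory from each use to the next gives an isometry $V_n:MA^n\to Y^nM$, with range projection $\Pi_n:=V_nV_n^*$. Tracing out $E^n$ gives a channel $\cN_n$ from $MA^n$ to $B^nM$. Tracing out $B^n$ as well gives the \emph{memory transition} $\cT_n$ from $MA^n$ to $M$, with $\cT_0:=\id$. The $n$ factors of $Y^n$ are called \emph{sites}.

The following \emph{consistency property} is immediate from the construction. For any input and any $l\le t\le n$, the state of the sites $t-l+1,\dots,t$ and of the memory after $t$ uses has the form $V_l\rho V_l^*$, with $\rho$ a state on $MA^l$. Later uses do not change the marginal on these sites.

\begin{defin}
The channel $\cN$ is \emph{forgetful} \cite{KW} if there are channels $\widetilde\cT_n$ from $A^n$ to $M$ with $\|\cT_n-\Tr_M\otimes\widetilde\cT_n\|_\diamond\to0$. It is \emph{steerable} if for every $\ep>0$ there are integers $g,h\ge0$ and a channel $\cS$ from $M'A^g$ to $A^h$, where $M'$ is a copy of $M$, such that
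\begin{equation}\label{steer}
\norm{\cT_h\circ(\id_M\otimes\cS)-\Tr_M\otimes\cT_g}_\diamond\le\ep .
\end{equation}
\end{defin}

In \eqref{steer} the map $\cT_g$ acts on $M'A^g$. Thus the sender can make the memory behave as if it had started in a state of her choice. Forgetful channels are steerable: take $g=h$ large and let $\cS$ discard $M'$. The inclusion is strict. A channel that swaps part of the input into the memory on request, and otherwise leaves the memory alone, is steerable with $g=0$, $h=1$, but it is not forgetful if $|M|>1$.

\subsection{Codes and capacities}

Let $\cM$ be a channel with Stinespring isometry $V_{\cM}:\sA\to\sB\sE$. We consider three tasks. In each, a code has a size $K$ and a figure of merit $F\in[0,1]$, and we put $X:=\mathbb{C}^K$.
\begin{enumerate}
\item[(c)] \emph{Classical communication.} A code consists of states $\rho_1,\dots,\rho_K$ on $\sA$ and a measurement $(D_x)$ on $\sB$. We set $F:=K^{-1}\sum_x\Tr D_x\cM(\rho_x)$.
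\item[(q)] \emph{Quantum communication.} A code consists of a state on $X\sA$ and a decoding channel from $\sB$ to a copy $\hat X$ of $X$. Then $F$ is the expectation of $\pr{\Omega}$ in the final state, where $\Omega\in X\hat X$ is maximally entangled. Codes for transmitting entanglement are a special case.
\item[(p)] \emph{Private communication.} A code is as in (c). With $\rho^x_{\sE}:=\Tr_{\sB}D_xV_{\cM}\rho_xV_{\cM}^*$ we set
\[
F:=\max_\sigma\Big(K^{-1}\sum_x\big\|\sqrt{\rho^x_{\sE}}\sqrt\sigma\big\|_1\Big)^2,
\]
where $\sigma$ runs over the states on $\sE$. This is the squared fidelity with an ideal secret key, so it accounts for both errors and leakage.
\end{enumerate}
Let $F(\cM,r)$ be the supremum of $F$ over codes with $K\ge e^r$. The task is suppressed in the notation, and statements apply to all three tasks unless we say otherwise.

Now let $X$ be any finite system. A state is \emph{admissible} if it is block diagonal in a fixed basis of $X$ in cases (c) and (p); in case (q) every state is admissible. For an admissible state $\omega$ on $X\sB\sE$ put
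\[
J(\omega):=\begin{cases}
H(X)-H(X|\sB)&\text{in case (c)},\\
-H(X|\sB)&\text{in case (q)},\\
H(X|\sE)-H(X|\sB)&\text{in case (p)}.
\end{cases}
\]
Let $J(\cM)$ be the supremum of $J(V_{\cM}\rho V_{\cM}^*)$ over $X$ and admissible states $\rho$ on $X\sA$. The capacity of the memoryless channel $\cM$ is \cite{Hol,SW,Dev,CWY}
\[
C(\cM):=\sup_m\frac1m J(\cM^{\otimes m})\in[0,\log|\sB|].
\]

For $\cM=\cN_n$ we have $\sA=MA^n$, $\sB=B^nM$ and $\sE=E^n$. So the sender prepares the initial memory and the receiver obtains the final one. A converse in this setting also holds when they have less access. The threshold that we study is
\begin{equation}\label{Cbar}
\Cb:=\liminf_{l\to\infty}\frac1l\,C(\cN_l)\in[0,\lambda].
\end{equation}

\section{Factorization of channels}\label{sec:fact}

We write $\cM\lecp\cM'$ if $\cM'-\cM$ is completely positive. The next lemma is the tracial case of \cite[Lemma 4.3]{HMO}.

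\begin{lemma}\label{cut}
Let $\Phi_W(\rho):=(\Tr\rho)\,1_W/|W|$. Then $\id_W\lecp|W|^2\,\Phi_W$.
\end{lemma}
\begin{proof}
The map $\Phi_W$ is the average of the conjugations by the $|W|^2$ Weyl unitaries, one of which is the identity.
\end{proof}

Applying the lemma to the memory between consecutive blocks of length $l$ gives the \emph{upper factorization property}
\begin{equation}\label{upper}
\cN_{kl}\lecp|M|^{2(k-1)}\;\mathcal D\circ\cN_l^{\otimes k}\circ\mathcal E .
\end{equation}
Here $\mathcal E$ supplies maximally mixed memories to all blocks but the first, and $\mathcal D$ discards all outgoing memories but the last. Applying the lemma to a single cut gives $\sigma_{WM}\le|M|^2\sigma_W\otimes1_M/|M|$ for any state $\sigma$ on $WM$. Operator monotonicity of the logarithm then yields
\begin{equation}\label{budget}
I(W:M)_\sigma\le2\log|M| .
\end{equation}

Above capacity, the memoryless strong converse gives a decay $e^{-\gamma_lk}$ for $\cN_l^{\otimes k}$, with some $\gamma_l>0$. To use \eqref{upper} we would need $\gamma_l>2\log|M|$. We avoid this requirement by dividing the cost \eqref{budget} of a cut among $s$ length scales.

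Fix integers $0=l_0<l_1<\dots<l_s$. The last $l_{i-1}$ sites of a block of length $l_i$ are called its \emph{buffer}.

\begin{prop}\label{tests}
There are channels $\cR_i$ from $Y^{l_{i-1}}$ to $Y^{l_{i-1}}M$, $1\le i\le s$, with the following property. Define operators on $Y^{l_i}$ by
\[
O_i:=(\id\otimes\cR_i)^*(1-\Pi_{l_i}),
\]
where $\cR_i$ acts on the buffer, and let $O_i$ act on the last $l_i$ sites of $Y^{l_s}$. Then $0\le O_i\le1$, and for every state $\rho$ on $MA^{l_s}$,
\begin{equation}\label{testbound}
\frac1s\sum_{i=1}^s\Tr O_i\,V_{l_s}\rho V_{l_s}^*\le\eta:=\frac{2\log|M|}{s}.
\end{equation}
\end{prop}
\begin{proof}
First fix $\rho$ and put $\sigma:=V_{l_s}\rho V_{l_s}^*$. Let $W_i$ consist of the last $l_i$ sites, and write $W_i=W_i'W_{i-1}$. By the chain rule and \eqref{budget}, the numbers $I_i:=I(W_i':M|W_{i-1})_\sigma$ satisfy
\[
\sum_{i=1}^sI_i=I(W_s:M)_\sigma\le2\log|M| .
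\]
By Theorem \ref{FRthm} there is a channel $\cR_i$ from $W_{i-1}$ to $W_{i-1}M$ such that the squared fidelity between $\cR_i(\sigma_{W_i})$ and $\sigma_{W_iM}$ is at least $e^{-I_i}$. By consistency, $\sigma_{W_iM}$ is supported on $\Pi_{l_i}$. Fidelity does not decrease under the measurement $\{\Pi_{l_i},1-\Pi_{l_i}\}$, so
\[
\Tr\Pi_{l_i}\cR_i(\sigma_{W_i})\ge e^{-I_i}\ge1-I_i .
\]
This proves \eqref{testbound} with channels depending on $\rho$. The left-hand side of \eqref{testbound} is affine in $\rho$ and affine in the tuple $(\cR_1,\dots,\cR_s)$, and both range over compact convex sets. By the minimax theorem one tuple works for all $\rho$.
\end{proof}

The expectation of $O_i$ is the probability that a block, completed by the substitute memory made by $\cR_i$, fails to lie in the range of $V_{l_i}$. It is defined for every state of the block, whether or not that state was produced by the channel.

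Let $L_0$ be a common multiple of $l_1,\dots,l_s$, and put $L:=l_s+L_0$. Let $O_{i,t}$ be the copy of $O_i$ on the sites $t-l_i+1,\dots,t$, and define an operator on $Y^L$ by
\begin{equation}\label{Odef}
O:=\frac1{sL_0}\sum_{i=1}^s\ \sum_{t=l_s+1}^{L}O_{i,t},\qquad0\le O\le1 .
\end{equation}
The sites $(j-1)L+1,\dots,jL$ form the $j$th \emph{window}, and $O^{(j)}$ denotes the copy of $O$ on that window.

\begin{cor}\label{moment}
If $kL\le n$, then $V_n^*\prod_{j=1}^k(1+O^{(j)})\,V_n\le e^{\eta k}\,1$.
\end{cor}
\begin{proof}
Consistency and \eqref{testbound}, applied for each $t$, give $V_L^*(1+O)V_L\le(1+\eta)1$ on $MA^L$. The last $n-kL$ uses drop out because $V$ is an isometry. The $k$th window then contributes at most the scalar $1+\eta$, tensored with a positive operator on the earlier windows. Repeating this $k$ times gives the bound $(1+\eta)^k$.
\end{proof}

\section{Change of measure}\label{sec:change}

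Let $\psi$ be the purified output of a code with small figure of merit. The tests of Section \ref{sec:fact} rarely fail on $\psi$. There is also a vector $\xi_0$, having a small overlap with $\psi$, from which the message can be decoded. We construct a single vector that has both properties approximately.

\begin{lemma}\label{change}
Let $\cH=\cH_0\otimes\cH_1\otimes\dots\otimes\cH_k$, and let $0\le O^{(j)}\le1$ act on $\cH_j$ for $1\le j\le k$. Let $\kappa\ge1$, and let $N$ be a continuous function on $\cH$ such that
\begin{equation}\label{Nprop}
N(z\xi)=|z|N(\xi),\qquad N(\xi)\ge\norm\xi,\qquad N(Z\xi)\le\kappa N(\xi)
\end{equation}
for all $z\in\mathbb C$ and all contractions $Z$ acting on one of $\cH_1,\dots,\cH_k$. Suppose that $a\ge0$ and $\psi,\xi_0\in\cH$ satisfy
\[
\Big\langle\psi,\prod_j(1+O^{(j)})\psi\Big\rangle\le e^a,\qquad|\inner{\psi}{\xi_0}|\ge e^{-a/2},\qquad N(\xi_0)\le1 .
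\]
Then for every $0<\theta\le1/2$ there is a unit vector $\xi$ with
\[
\log N(\xi)\le\frac a\theta,\qquad\sum_{j=1}^k\inner{\xi}{O^{(j)}\xi}\le6a+4k\theta\log\kappa .
\]
\end{lemma}
\begin{proof}
Put $T:=\prod_j(1+O^{(j)})^{-1/2}\le1$. Since $\inner\psi{\xi_0}=\inner{T^{-1}\psi}{T\xi_0}$, we have $\norm{T\xi_0}\ge e^{-a}$. Let $\xi$ be a unit vector maximizing the scale-invariant function
\[
\Gamma(\chi):=\frac{\norm{T\chi}}{\norm\chi^{1-\theta}N(\chi)^\theta},\qquad\chi\ne0 .
\]
Then $\norm{T\xi}N(\xi)^{-\theta}\ge\Gamma(\xi_0)\ge e^{-a}$. Because $\norm{T\xi}\le1\le N(\xi)$, this gives both $\log N(\xi)\le a/\theta$ and $\norm{T\xi}\ge e^{-a}$.

Put $\zeta:=T\xi/\norm{T\xi}$, $u_j:=\inner\xi{O^{(j)}\xi}$ and $v_j:=\inner\zeta{O^{(j)}\zeta}$. Jensen's inequality and the bound $\log(1+x)\ge x\log2$ on $[0,1]$ give
\[
2a\ge\log\inner\zeta{T^{-2}\zeta}\ge\inner{\zeta}{(\log T^{-2})\zeta}\ge(\log2)\sum_jv_j .
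\]
Hence $\sum_jv_j\le3a$.

The contraction $Z:=(1-O^{(j)})^{1/2}$ commutes with $T$. From $\Gamma(Z\xi)\le\Gamma(\xi)$ and \eqref{Nprop} we get $\norm{Z\zeta}\le\kappa^\theta\norm{Z\xi}^{1-\theta}$. This also holds if $Z\xi=0$, since then $Z\zeta=0$. Squaring, we obtain
\[
1-v_j-2\theta\log\kappa\le\kappa^{-2\theta}(1-v_j)\le(1-u_j)^{1-\theta}\le1-\frac{u_j}2 .
\]
Thus $u_j\le2v_j+4\theta\log\kappa$, and we sum over $j$.
\end{proof}

The function $N$ will be built from min-entropies.

\begin{lemma}\label{codenorm}
Suppose that $\cN_n$ has a code of size $K$ with figure of merit $F$. Then there are an auxiliary system $S$, a subspace $\cG\subset XS$, a unit vector $\phi\in\cG\otimes\sA$, a vector $\xi_0\in\cH:=\cG\otimes\sB\sE$ and a continuous function $N$ on $\cH$ such that:
\begin{enumerate}
\item[(i)] \eqref{Nprop} holds with $\kappa=|B|^{2L}$ for every contraction $Z$ acting on $L$ sites;
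\item[(ii)] $N(\xi_0)\le1$ and $\inner{\psi}{\xi_0}\ge F$, where $\psi:=V_n\phi$;
\item[(iii)] for every unit vector $\xi\in\cH$, the state $\xi_{X\sB\sE}$ is admissible and
\[
J(\xi_{X\sB\sE})\ge\log K-4\log N(\xi).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the trivial system, $\sE$ or $S\sE$. For $\xi\in XS\sB\sE$ define
\[
N_W(\xi):=\min\{(\Tr\sigma)^{1/2}:\ \sigma\ge0\text{ on }W,\ \ \xi_{XW}\le1_X\otimes\sigma\}.
\]
We record four properties.

First, taking traces gives $N_W(\xi)\ge K^{-1/2}\norm\xi$. Second, $N_W$ is a norm. Indeed,
\[
\pr{\xi+\chi}\le p^{-1}\pr\xi+(1-p)^{-1}\pr\chi,\qquad0<p<1,
\]
and optimizing over $p$ gives the triangle inequality.

Third, a contraction acting on $W$, or on systems outside $XW$, does not increase $N_W$. In the first case conjugate $\sigma$, and in the second case $\xi_{XW}$ decreases. A contraction $Z$ on $B^LE^L$ is a sum of $|B|^{2L}$ terms, each a matrix unit on $B^L$ tensored with a contraction on $E^L$. Hence $N_W(Z\xi)\le|B|^{2L}N_W(\xi)$.

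Fourth, for unit vectors we have
\begin{equation}\label{minent}
H(X|W)_\xi\ge-2\log N_W(\xi),
\end{equation}
because $H(X|W)$ is the maximum of $-\Tr\xi_{XW}(\log\xi_{XW}-\log\tau_W)$ over states $\tau_W$, and the logarithm is operator monotone.

\smallskip
\emph{Case (q).} By linearity, some pure input $\phi\in X\sA$ achieves at least $F$. Let $S$ be trivial, $\cG:=X$ and $N:=\sqrt K\,N_{\sE}$. Then (i) holds. For a pure state $J=H(X|\sE)$, so (iii) follows from \eqref{minent} and $N(\xi)\ge1$.

Let $U:\sB\to\hat XG$ be an isometry dilating the decoder. Write $\pr\Omega U\psi=\Omega\otimes\chi$ and put $\xi_0:=U^*(\Omega\otimes\chi)$. Then $\inner\psi{\xi_0}=\norm\chi^2\ge F$, and $(\xi_0)_{X\sE}\le K^{-1}1_X\otimes\chi_{\sE}$. Since $\norm\chi\le1$, this gives (ii).

\smallskip
\emph{Cases (c) and (p).} Let $S:=X'A'$, where $X'$ is a copy of $X$ and $|A'|\ge\max\{|\sA|,|\sE|\}$. Let $\cG:=\operatorname{span}\{\ket{xx}\}\otimes A'$. Choose purifications $\phi_x\in A'\sA$ of the $\rho_x$, and put
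\[
\phi:=K^{-1/2}\sum_x\ket{xx}\otimes\phi_x,\qquad\psi_x:=V_n\phi_x .
\]
Let $W$ be trivial in case (c), and $W:=\sE$ in case (p). Define
\[
N:=\big(\sqrt K\,N_W\,N_{S\sE}\big)^{1/2}.
\]
For $\xi\in\cH$, multiply the inequality $\xi_{XS\sE}\le1_X\otimes\sigma$ by $\sum_x\pr{xx}$ and take the trace. This shows that $N_{S\sE}(\xi)\ge\norm\xi$, and (i) follows. Tracing out $X'$ makes $X$ classical. By purity $J=H(X|W)+H(X|S\sE)$, so \eqref{minent} gives (iii).

In case (c) put $\chi_x:=D_x^{1/2}\psi_x$. In case (p) let $\sigma$ attain the maximum defining $F$. By Uhlmann's theorem we can choose $\chi_x\in A'\sB\sE$ with $(\chi_x)_{\sE}=\sigma$ and
\[
\inner{D_x^{1/2}\psi_x}{\chi_x}=\big\|\sqrt{\rho^x_{\sE}}\sqrt\sigma\big\|_1 .
\]
In both cases let $U:=\sum_x\ket x_{\hat X}\otimes D_x^{1/2}$, which is an isometry from $\sB$ to $\hat X\sB$, and put
\[
\tilde\xi:=K^{-1/2}\sum_x\ket{xx}\otimes\ket x_{\hat X}\otimes\chi_x,\qquad\xi_0:=U^*\tilde\xi\in\cH .
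\]
Then $\inner\psi{\xi_0}$ equals $F$ in case (c), and $\sqrt F\ge F$ in case (p).

The marginal $\tilde\xi_{XW}$ is at most $K^{-1}1_X$ in case (c), and equals $K^{-1}1_X\otimes\sigma$ in case (p). Tracing out $\hat X$ removes the terms off-diagonal in $x$, so
\[
\tilde\xi_{XS\sE}\le1_X\otimes K^{-1}\sum_x\pr x_{X'}\otimes(\chi_x)_{A'\sE},
\]
and the second factor has trace at most $1$. Applying the contraction $U^*$ only decreases these marginals. Hence $N_W(\xi_0)\le K^{-1/2}$ and $N_{S\sE}(\xi_0)\le1$, which proves (ii).
\end{proof}

\section{Strong converse}\label{sec:converse}

\begin{thm}\label{main}
Let $\cN$ be any memory channel, and consider any of the tasks (c), (q), (p). For every $R>\Cb$ there is $\gamma>0$ such that
\[
F(\cN_n,nR)\le e^{-\gamma n}
\]
for all sufficiently large $n$.
\end{thm}
\begin{proof}
Fix $0<\ep<1/2$, and choose $s\ge1$ with $\eta=2s^{-1}\log|M|\le\ep^2$. By \eqref{Cbar} we can choose $l_1<\dots<l_s$ such that
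\begin{equation}\label{scales}
l_1\ge1/\ep,\qquad l_{i-1}\le\ep l_i,\qquad C(\cN_{l_i})\le l_i(\Cb+\ep)\qquad(1\le i\le s).
\end{equation}
Take a common multiple $L_0\ge l_s/\ep$ of these lengths, and let $L$ and $O$ be as in \eqref{Odef}. For $n\ge L$ put $k:=\lfloor n/L\rfloor$. We show that every code for $\cN_n$ with $F\ge e^{-\ep^2k/2}$ satisfies
\begin{equation}\label{goal}
\log K\le n\big(\Cb+130\lambda^{3/2}\sqrt\ep\,\big)+4\lambda(L+1).
\end{equation}
The theorem follows by taking $\ep$ small and $\gamma:=\ep^2/(4L)$.

\smallskip
\emph{Step 1: changing the state.} Take $\psi$, $\xi_0$ and $N$ from Lemma \ref{codenorm}. Let $\cH_1,\dots,\cH_k$ be the windows, and let $\cH_0$ consist of $\cG$, the final memory and the remaining sites. By Corollary \ref{moment}, Lemma \ref{change} applies with $a:=\ep^2k$, $\theta:=\ep/L$ and $\log\kappa\le2L\lambda$. It gives a unit vector $\xi$ with $\log N(\xi)\le\ep n$. The admissible state $\omega:=\xi_{X\sB\sE}$ therefore satisfies
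\begin{equation}\label{step1}
J(\omega)\ge\log K-4\ep n,\qquad\frac1k\sum_{j=1}^k\Tr\omega O^{(j)}\le6\ep^2+8\ep\lambda\le11\ep\lambda .
\end{equation}

\emph{Step 2: choosing the scale.} For each $i$, group the terms of \eqref{Odef} by the residue of $t$ modulo $l_i$. Each residue class gives $L_0/l_i$ disjoint blocks of length $l_i$ in every window. By \eqref{step1} there are a scale $i$ and a residue class with the following property. Put $l:=l_i$, and let $q_b$ be the expectation of $O_i$ on the $b$th of the resulting $m:=kL_0/l$ blocks, in the state $\omega$. Then
\begin{equation}\label{qbar}
\frac1m\sum_{b=1}^mq_b\le11\ep\lambda .
\end{equation}
At most $kl_s+L\le\ep n+L$ sites lie outside these blocks. By \eqref{scales}, the buffers contain at most $\ep n$ sites in total, and $m\le\ep n$.

\smallskip
\emph{Step 3: cutting the memory.} Discard the final memory and all sites outside the blocks, and apply $\cR_i$ to the buffer of every block. This gives an admissible state $\omega'$ on $X(Y^lM)^m$. We count the $m$ new memories as part of the receiver's system.

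The states $\omega$ and $\omega'$ have the same marginal on $X$ and the non-buffer sites of the blocks. Lemma \ref{cont}(i), applied to the receiver's system and to the environment, gives
\begin{equation}\label{step3}
|J(\omega)-J(\omega')|\le4\lambda(2\ep n+L+1).
\end{equation}
By the definition of $O_i$, the expectation of $1-\Pi_l$ on block $b$ in the state $\omega'$ is $q_b$.

\smallskip
\emph{Step 4: repairing the blocks.} Fix a state $\varphi$ supported on $\Pi_l$. Apply the channel
\[
\rho\mapsto\Pi_l\rho\Pi_l+\big(\Tr(1-\Pi_l)\rho\big)\varphi
\]
to the blocks, one at a time. Acting on block $b$ leaves the joint marginal of $X$ and the other blocks unchanged. In particular it does not change the other $q_{b'}$. By the gentle measurement lemma it moves the whole state by at most $2\sqrt{q_b}+q_b\le4\sqrt{q_b}$ in trace norm.

The receiver's part and the environment's part of a block each have dimension at most $e^{2l\lambda}$. By Lemma \ref{cont}(ii), treating block $b$ changes $J$ by at most $32\lambda l\sqrt{q_b}+6$. Let $\omega''$ be the final state. By \eqref{qbar}, concavity of the square root and $ml\le n$,
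\begin{equation}\label{step4}
|J(\omega')-J(\omega'')|\le32\lambda n\sqrt{11\ep\lambda}+6\ep n .
\end{equation}

The state $\omega''$ is admissible and supported on $\Pi_l^{\otimes m}$. It is therefore the image under $V_l^{\otimes m}$ of an admissible state on $X(MA^l)^m$. Consequently
\[
J(\omega'')\le J(\cN_l^{\otimes m})\le mC(\cN_l)\le n(\Cb+\ep).
\]
Together with \eqref{step1}, \eqref{step3} and \eqref{step4}, this proves \eqref{goal}.
\end{proof}

\section{Coding theorem}\label{sec:coding}

\begin{thm}\label{coding}
Let $\cN$ be steerable, and consider any of the three tasks. Then
\begin{equation}\label{formula}
\Cb=\lim_{n\to\infty}\frac1nC(\cN_n)=\lim_{n\to\infty}\frac1nJ(\cN_n).
\end{equation}
For every $R<\Cb$ there are codes of size at least $e^{nR}$, acting only on $A^n$ and $B^n$, whose figure of merit tends to $1$ uniformly in the initial state of the memory. In case (p) the environment may also hold the final memory and a purification of the initial one.
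\end{thm}
\begin{proof}
Put $C^+:=\limsup_lC(\cN_l)/l\le\lambda$. Below, $c$ denotes constants depending only on $\lambda$.

\smallskip
\emph{Step 1: the information rate.} Fix $0<\ep<1/2$, and take $g,h,\cS$ as in \eqref{steer}. Choose $l\ge(g+h+1)/\ep$, an integer $m$, and an admissible input $\rho$ on $X_0(MA^l)^m$ whose output under $V_l^{\otimes m}$ has $J\ge ml(C^+-\ep)$. For $p\ge1$, the state $\rho^{\otimes p}$ is an input for $pm$ independent blocks. It has $X=X_0^p$ and gives $J\ge pml(C^+-\ep)$.

In each block apply $\cS$ to the memory input and the first $g$ letters. Feed the resulting
\[
n_p:=pm(h+l-g)
\]
letters into the memory channel, started in an arbitrary state $\sigma_0$. Call the last $l-g$ sites of a block its \emph{core}, and trace out all other outputs. Each block then begins with the map $\cT_h\circ(\id_M\otimes\cS)$.

Replace these maps by $\Tr_M\otimes\cT_g$, one at a time, starting from the last block. When block $b$ is treated, the memory leaving it is already discarded. So the marginal on $X$ and the other cores does not change, while the whole state moves by at most $\ep$ in trace norm. By Lemma \ref{cont}(ii), each replacement changes $J$ by at most $4\ep l\lambda+6\le c\ep l$. After all replacements, $X$ and the cores are in the same state as for independent blocks. By Lemma \ref{cont}(i), restoring the other outputs, on either side of the comparison, changes $J$ by at most $c\ep pml$.

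Let $\cM_{p,\sigma_0}$ be the channel from $A^{n_p}$ to $B^{n_p}$ with initial memory $\sigma_0$. Its environment consists of $E^{n_p}$, the final memory and a purification of $\sigma_0$. Since $|n_p-pml|\le\ep pml$, we have constructed an input for $\cM_{p,\sigma_0}$ with
\begin{equation}\label{rate}
J\ge n_p(C^+-c\ep),\qquad\log|X|=p\log|X_0|,
\end{equation}
for all $p$ and $\sigma_0$.

By Lemma \ref{cont}(i), reassigning the two memory systems and adding a bounded number of uses changes $J$ by a bounded amount. Hence $\liminf_nJ(\cN_n)/n\ge C^+-c\ep$. Since $\ep$ is arbitrary and $J(\cN_n)\le C(\cN_n)$, this proves \eqref{formula}, and $C^+=\Cb$.

\smallskip
\emph{Step 2: the codes.} Fix $\delta>0$. By Lemma \ref{uniform} and \eqref{rate} there is an integer $k$, \emph{independent of $p$ and $\sigma_0$}, such that $\cM_{p,\sigma_0}^{\otimes k}$ has a code with
\[
F\ge1-\delta,\qquad\log K\ge kn_p(\Cb-c\ep).
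\]
Choose $\ep'>0$ with $2k\sqrt{|M|\ep'}\le\delta$. Use \eqref{steer} with accuracy $\ep'$, and feed a fixed state into the steering map. This gives an integer $h'$, a state $\varphi$ on $A^{h'}$ and a state $\sigma_0$ such that
\[
\norm{\cT_{h'}(\,\cdot\otimes\varphi)-\sigma_0\Tr(\cdot)}_\diamond\le\ep' .
\]
Call these $h'$ uses a \emph{reset}. Let $Q$ consist of their outputs $Y^{h'}$ and a sufficiently large purifying system for $\varphi$. A reset is then an isometry from $M$ to $MQ$.

Apply Uhlmann's theorem to the normalized Choi states of the two maps above. It shows that the reset is within $\sqrt{|M|\ep'}$, in operator norm, of an \emph{ideal reset}. The latter moves the old memory into $Q$ and prepares a purification of $\sigma_0$ whose purifying part also lies in $Q$.

Given $n$, let $p$ be maximal with $k(h'+n_p)\le n$. Spend the boundedly many surplus uses at the start, on a fixed input. Then run the above code, with a reset before each of its $k$ parts. Give all the systems $Q$ to the environment, which can only decrease $F$.

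With ideal resets the receiver sees $\cM_{p,\sigma_0}^{\otimes k}$. The environment holds a processed version of the environment of that channel, so $F\ge1-\delta$. With the actual resets the purified output moves by at most $k\sqrt{|M|\ep'}$ in norm. The quantity $\sqrt F$ changes by at most the same amount, by Uhlmann's theorem in case (p) and directly in the other cases. Thus $F\ge1-2\delta$ for every initial memory state.

Finally $kn_p/n\to1$, and $\ep,\delta$ are arbitrary. A diagonal choice completes the proof.
\end{proof}

\begin{cor}\label{forgetful}
For every forgetful channel, and more generally every steerable channel, the classical, quantum and private capacities are given by \eqref{formula} and satisfy the exponential strong converse. This holds whether or not the sender controls the initial memory and the receiver obtains the final one.
\end{cor}
\begin{proof}
Combine Theorems \ref{main} and \ref{coding}.
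\end{proof}

For forgetful channels, the capacity formula is that of \cite{KW}. The strong converse is the new part.

\begin{ex}\label{fcs}
Let each input interact, through a fixed channel, with its own spin of an environment in a finitely correlated state \cite{FNW}. This is a memory channel whose memory carries the auxiliary algebra of the state. The transition $\cT_n$ ignores the inputs and applies the $n$th power of the transfer map. If the transfer map is primitive, its powers converge to $\sigma_0\Tr(\cdot)$ with $\sigma_0$ invertible, so the channel is forgetful. Corollary \ref{forgetful} thus covers all such environments, including noise driven by an irreducible aperiodic Markov chain.
\end{ex}

Steerability cannot simply be omitted, even when the sender prepares the initial memory.

\begin{ex}\label{super}
Consider task (q). Smith and Yard \cite{SY} found channels $\cM_1,\cM_2$ with
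\[
C(\cM_1)=C(\cM_2)=0<C(\cM_1\otimes\cM_2).
\]
Take a classical memory with states $0,1,2$, and add a classical flag to the input. In state $j\in\{1,2\}$ the data pass through $\cM_j$, and in state $0$ they are erased. States $0$ and $2$ are absorbing. State $1$ persists until the flag is raised, and then jumps to $0$ or $2$ with equal probabilities.

By linearity we may assume that the initial state and the flags are deterministic. With probability at least $1/2$, at most one of the two channels is ever used. Theorem \ref{main} with $|M|=1$ then gives $F(\cN_n,nR)\le1/2+o(1)$ for every $R>0$. So the quantum capacity is zero. On the other hand, the sender can start in state $1$ and raise the flag halfway. This shows that
\[
F(\cN_n,nR)\to\tfrac12\qquad\text{for }\ 0<R<\tfrac12C(\cM_1\otimes\cM_2).
\]
\end{ex}

\section{Strong converse exponent}\label{sec:exponent}

In this section we consider tasks (c) and (q), for which $F$ is linear in the channel. For channels $\mathcal D,\mathcal E$ and $r,r'\ge0$ we have
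\begin{gather}
\cM\lecp\beta\,\mathcal D\circ\cM'\circ\mathcal E\quad\Longrightarrow\quad F(\cM,r)\le\beta F(\cM',r),\label{mono}\\
F(\cM\otimes\cM',r+r')\ge F(\cM,r)F(\cM',r'),\label{prod}\\
F(\cM,r+r')\ge\tfrac12e^{-r'}F(\cM,r).\label{guess}
\end{gather}
For \eqref{guess}, combine a code with one of size $K'=\lceil e^{r'}\rceil$ that uses no channel and has $F=1/K'$. By \eqref{prod} and Fekete's lemma, the exponent of the memoryless block channel,
\[
e_l(R):=-\lim_{k\to\infty}\frac1k\log F(\cN_l^{\otimes k},klR),
\]
exists for every $R\ge0$.

\begin{defin}
A memory channel has the \emph{lower factorization property} if there are $h\ge1$, a state $\varphi$ on $A^h$ and $0<\alpha\le1$ such that $\alpha\Phi_M\lecp\cT_h(\,\cdot\otimes\varphi)$.
\end{defin}

Equivalently, $\cT_h(\,\cdot\otimes\varphi)$ has an invertible Choi matrix. This holds in Example \ref{fcs} when the transfer map is primitive. It also holds for any channel once arbitrarily weak depolarizing noise is added to the memory.

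\begin{thm}\label{exponent}
Consider task (c) or (q), and let $R\ge0$.
\begin{enumerate}
\item[(i)] For every memory channel and every $l$,
\[
\liminf_{n\to\infty}-\frac1n\log F(\cN_n,nR)\ge\frac{e_l(R)-2\log|M|}l .
\]
\item[(ii)] Under the lower factorization property, $e(R):=-\lim_n\frac1n\log F(\cN_n,nR)$ exists, and for every $l$,
\[
-2\log|M|\le l\,e(R)-e_l(R)\le hR+\log\frac{|M|^4}\alpha .
\]
Moreover, $e(R)=0$ if and only if $R\le\Cb$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $k:=\lfloor n/l\rfloor$. Apply Lemma \ref{cut} to the last $n-kl$ outputs together with the final memory, and then use \eqref{upper} and \eqref{mono}. This gives
\[
F(\cN_n,nR)\le e^{2l\lambda}|M|^{2k}F(\cN_l^{\otimes k},klR),
\]
and (i) follows.

(ii) Let $\cN_l^\circ$ be $\cN_l$ with maximally mixed initial memory and with the final memory discarded. Put $k:=\lfloor n/(l+h)\rfloor$. Precede each of $k$ blocks of length $l$ by the input $\varphi$, and discard all outputs outside the blocks. The resulting channel dominates $\alpha^k(\cN_l^\circ)^{\otimes k}$ in the completely positive order.

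Lemma \ref{cut}, applied to the incoming and the outgoing memory, bounds $\cN_l$ by $|M|^4$ times a pre- and post-processing of $\cN_l^\circ$. By \eqref{mono} and \eqref{guess},
\[
F(\cN_n,nR)\ge\tfrac12\big(\alpha|M|^{-4}\big)^ke^{-(n-kl)R}F(\cN_l^{\otimes k},klR).
\]
Therefore
\[
\limsup_{n\to\infty}-\frac1n\log F(\cN_n,nR)\le\frac{e_l(R)+hR+\log(|M|^4/\alpha)}l .
\]
This differs from the bound in (i) by $O(1/l)$. So the limit exists and obeys the stated inequalities.

If $R<\Cb$, the memoryless coding theorem gives $e_l(R)=0$ for all large $l$, and hence $e(R)=0$. The function $e$ is continuous by monotonicity and \eqref{guess}, and $e(0)=0$. Thus $e(\Cb)=0$ as well. For $R>\Cb$, Theorem \ref{main} gives $e(R)>0$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} identifies the exact threshold for exponential decay for steerable channels and, in tasks (c) and (q), for channels with the lower factorization property. For other channels the bound can be strict. Suppose that a constant classical memory selects one of the channels $\cM_1,\cM_2$ of Example \ref{super}. Then $\Cb>0$ in task (q), because independent blocks can use both channels, whereas the fidelity decays exponentially at every positive rate. We do not have a formula for the threshold that covers all finite-memory channels.

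The exponent in Theorem \ref{main} is $\ep^2/(4L)$. It depends on how fast $C(\cN_l)/l$ approaches $\Cb$, and we have not tried to optimize it. The formula in Theorem \ref{exponent} involves the exponents $e_l$ of memoryless channels, which are themselves regularized quantities.

The entanglement-assisted capacity does not need the present method. The memory passed between blocks can be regarded as quantum feedback, and in that setting the strong converse with feedback is known \cite{CMW}. For unassisted communication feedback can increase the capacity. Proposition \ref{tests} takes the place of that argument.

\vspace{1cm}
\noindent\textbf{\Large Appendices}
\appendix

\section{Entropy estimates}\label{app:entropy}

The recovery theorem of Fawzi and Renner \cite{FR} is used in the following form.

\begin{thm}\label{FRthm}
For every state $\sigma$ on $W'WM$ there is a channel $\cR$ from $W$ to $WM$ such that
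\[
\big\|\sqrt\sigma\sqrt{(\id\otimes\cR)(\sigma_{W'W})}\big\|_1^2\ge e^{-I(W':M|W)_\sigma}.
\]
\end{thm}

The continuity estimate below is the one underlying \cite{LS}.

\begin{lemma}\label{cont}
Let $\omega$ and $\omega'$ be states on $XW_0W_1$ and $XW_0W_1'$ with the same marginal on $XW_0$. Put
\[
\Delta:=\big|H(X|W_0W_1)_\omega-H(X|W_0W_1')_{\omega'}\big| .
\]
\begin{enumerate}
\item[(i)] $\Delta\le2\log\max\{|W_1|,|W_1'|\}$.
\item[(ii)] If $W_1=W_1'$ and $\norm{\omega-\omega'}_1\le2u$, then $\Delta\le4u\log|W_1|+3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $H(X|W_0W_1)=H(X|W_0)-I(X:W_1|W_0)$, and the last term lies in $[0,2\log|W_1|]$. This proves (i), and also (ii) when $u>1$.

For $u\le1$, write $I(X:W_1|W_0)=H(W_1|W_0)-H(W_1|XW_0)$. By the Alicki--Fannes--Winter inequality \cite[Lemma 2]{W16}, each of these two terms changes by at most
\[
2u\log|W_1|+(1+u)h_2\Big(\frac u{1+u}\Big)\le2u\log|W_1|+2\log2,
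\]
where $h_2$ is the binary entropy.
\end{proof}

\section{Uniform coding bounds}\label{app:coding}

Section \ref{sec:coding} needs the memoryless coding theorems with an error term that is uniform in the channel.

\begin{lemma}\label{uniform}
For every $\delta>0$ there are constants $k_\delta,c_\delta$ with the following property. Let $\cM$ be any channel, let $\rho$ be an admissible state on $X\sA$, and let $k\ge k_\delta$. Then $\cM^{\otimes k}$ has a code with $F\ge1-\delta$ and
\[
\log K\ge kJ(V_{\cM}\rho V_{\cM}^*)-c_\delta\sqrt k\,\log(2|X|).
\]
\end{lemma}
\begin{proof}
The one-shot coding theorems provide $\ep>0$ and $c<\infty$, depending only on $\delta$, such that every admissible input yields a code with $F\ge1-\delta$ and
\[
\log K+c\ge\begin{cases}
H^\ep_{\min}(X)-H^\ep_{\max}(X|\sB)&\text{in case (c) \cite{RR}},\\
H^\ep_{\min}(X|\sE)&\text{in case (q), for pure inputs \cite{BD,MW}},\\
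H^\ep_{\min}(X|\sE)-H^\ep_{\max}(X|\sB)&\text{in case (p) \cite{RR}}.
\end{cases}
\]
Here $H^\ep_{\min}$ and $H^\ep_{\max}$ are the smooth min- and max-entropies of the output. In case (q) we may take $\rho$ pure, since $-H(X|\sB)$ is convex, and then $J=H(X|\sE)$.

Apply these bounds to $k$ copies. The asymptotic equipartition theorem \cite{TCR} gives, for $k\ge k_0(\ep)$ and any state on $XW$,
\begin{align*}
H^\ep_{\min}(X^k|W^k)&\ge kH(X|W)-c'\sqrt k\log(2|X|),\\
H^\ep_{\max}(X^k|W^k)&\le kH(X|W)+c'\sqrt k\log(2|X|),
\end{align*}
where $c'$ depends only on $\ep$. The assertion follows.
\end{proof}

\end{document}
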